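\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\as}[1]{|#1|_{\mathrm{as}}}
\newcommand{\tn}[1]{{|\mkern-1.5mu|\mkern-1.5mu|}#1{|\mkern-1.5mu|\mkern-1.5mu|}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Scalable convergence of restricted additive Schwarz preconditioners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restricted additive Schwarz (RAS) is a widely used parallel preconditioner,
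but it is nonsymmetric and the classical Schwarz theory does not apply to it.
We prove that RAS inherits the convergence bounds of additive Schwarz for
scalar elliptic problems, with one level or with an arbitrary coarse space.
The key requirement is a lifting condition, similar to one that Henr\'iquez,
Lee, and Rhebergen introduced for statically condensed systems. We show that
this condition is necessary and can fail, and we derive it from the presence
of non-overlapped regions in the subdomains. The results cover M-matrices with
any fixed number of layers of overlap. They also cover Lagrange elements of any
degree for the Poisson equation on unstructured meshes in two and three
dimensions, once the overlap exceeds a fixed number of layers. With a standard
coarse space, the resulting GMRES iteration bounds depend on the ratio of
subdomain size to overlap but not on the number of subdomains.
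\end{abstract}

\section{Introduction}
\label{s:intro}

Overlapping Schwarz preconditioners solve a problem on each subdomain and then
combine the local solutions. The additive Schwarz (AS) method sums them. Its
theory is classical \cite{DryjaWidlund,ToselliWidlund}: with subdomains of
diameter $H$, overlap $\delta$, and a standard coarse space, the condition
number is $O(1+H/\delta)$. The restricted additive Schwarz (RAS) method of Cai
and Sarkis \cite{CaiSarkis} keeps, at each node, only the value computed by the
subdomain that owns the node. A common variant takes a weighted average
\cite{DoleanJolivetNataf}. RAS needs less communication than AS, often takes
fewer iterations, and is the default Schwarz variant in PETSc. However, it is
nonsymmetric even for the Poisson equation. Finding a convergence theory for
RAS comparable to that for AS has been an open problem since the method
appeared; see, for example, \cite{Gander,SarkisDryja}.

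Several partial results are known. Frommer and Szyld \cite{FrommerSzyld} proved
convergence for M-matrices in weighted maximum norms, without estimates in
terms of $H$ and $\delta$. Efstathiou and Gander \cite{EfstathiouGander}
identified RAS with the parallel Schwarz method of Lions, for which rates are
known in special geometries such as chains of subdomains
\cite{CiaramellaGander}. Cai, Dryja, and Sarkis \cite{CaiDryjaSarkis} obtained
condition number bounds for a different, symmetric, method. Two-level RAS has
been analysed with coarse spaces built for it from eigenvalue problems
\cite{CiaramellaVanzan,NatafParolin,StrehlowMaScheichl}. Closest to our aim is
the work of Sarkis and Dryja \cite{SarkisDryja}, who proved convergence bounds
in one space dimension. We are not aware of scalable bounds for RAS with
standard coarse spaces on general decompositions in two or three dimensions.

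Our lifting condition resembles one of Henr\'iquez, Lee, and Rhebergen
\cite[Theorem 1]{HLR}. They showed that a robust preconditioner stays robust
after local unknowns are eliminated exactly when these unknowns can be
reconstructed stably, the reduced variable being measured in the Schur
complement of the original norm. RAS also discards local unknowns, namely the
values in the overlap, and we ask for their stable reconstruction in the same
sense. The theorem in \cite{HLR} concerns symmetric operators. Besides the lifting condition, we need a
second ingredient. This is a partition of unity that is stationary under the
RAS iteration. Together they give an inner product, equivalent to the energy
inner product, in which RAS is as coercive as AS.

As a consequence, let $\lambda$ be the smallest eigenvalue of the AS operator
with any given coarse space. Then GMRES with RAS and the same coarse space
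needs $O(\lambda^{-1})$ iterations to reach a fixed tolerance. The coarse
correction is multiplied by a fixed constant, which can be taken equal to one
in the classical small-overlap setting. For M-matrices, and for finite elements
with Lipschitz weights, the count improves to $O(\lambda^{-1/2-\sigma})$ for
every $\sigma>0$. This nearly matches the bound $O(\lambda^{-1/2})$ for
conjugate gradients with AS. The general theory is given in
Section~\ref{s:theory}. Section~\ref{s:appl} applies it to M-matrices and to
finite elements, and contains an example in which the lifting condition fails.
We conclude in Section~\ref{s:concl}.

\section{Restricted additive Schwarz preconditioning}
\label{s:theory}

Section~\ref{ss:framework} recalls the Schwarz framework and states what it
means for RAS to inherit the bounds of AS. Section~\ref{ss:lifting} gives
conditions under which it does.

\subsection{The additive Schwarz framework}
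\label{ss:framework}

Let $\cN$ be a finite set of nodes and $V=\R^{\cN}$. Let $A$ be a symmetric
positive definite matrix, $a(u,v)=v^TAu$, and $\norm{u}_a^2=a(u,u)$. Let
$\cN_1,\dots,\cN_N$ cover $\cN$. We denote by $V_i$ the vectors supported in
$\cN_i$ and by $P_i$ the $a$-orthogonal projection onto $V_i$. The
\emph{weights} are nonnegative diagonal matrices $X_i$ with $X_iV\subset V_i$
and $\sum_iX_i=I$. In the original method \cite{CaiSarkis} they are Boolean,
that is, their entries are $0$ or $1$. The preconditioned operators of AS and
RAS are
\[
  T_{\mathrm{as}}:=\sum_{i=1}^NP_i,\qquad T:=\sum_{i=1}^NX_iP_i .
\]
We use the norms
\[
  \as{u}^2:=a(T_{\mathrm{as}}u,u)=\sum_i\norm{P_iu}_a^2,\qquad
  \norm{v}_*^2:=\min\Big\{\sum_i\norm{v_i}_a^2:\ v_i\in V_i,\
  \sum_iv_i=v\Big\}.
\]
The second is the Schur complement of the energy on $V_1\times\dots\times V_N$
obtained by eliminating the tuples with zero sum. By the Cauchy--Schwarz
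inequality,
\begin{equation}
  \label{eq:dual}
  |a(u,v)|\le\as{u}\norm{v}_*\qquad\forall u,v\in V.
\end{equation}
Throughout this section $c_b\ge1$ is a constant such that
\begin{equation}
  \label{eq:B}
  \norm{v}_a\le c_b\norm{v}_*\quad\forall v\in V,\qquad
  \norm{X_iw}_a\le c_b\norm{w}_a\quad\forall w\in V_i .
\end{equation}
Since $\norm{T_{\mathrm{as}}u}_*\le\as{u}$, it follows that
\begin{equation}
  \label{eq:B2}
  \as{u}\le c_b\norm{u}_a,\qquad \norm{Tu}_*\le c_b\as{u},\qquad
  \norm{Tu}_a\le c_b^2\as{u}.
\end{equation}

Let $V_0$ be any subspace of $V$, with $a$-orthogonal projection $P_0$. The
choice $V_0=\{0\}$ gives the one-level method. We set
\[
  T_\theta:=T+\theta P_0,\qquad
  \lambda:=\lambda_{\min}(T_{\mathrm{as}}+P_0)\le1+c_b^2 .
\]
Lower bounds on $\lambda$ are supplied by the classical theory. For the Poisson
equation on a fixed domain with shape-regular subdomains, one has
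$\lambda\ge cH\delta$ without a coarse space and $\lambda\ge c\delta/H$ with
linear elements on a coarse mesh of size $H$ \cite{DryjaWidlund,ToselliWidlund}.

\begin{definition}[Inheritance]
  \label{def:inherit}
  RAS \emph{inherits the bounds of AS} with constant $c_0\ge1$ if there is an
  inner product $[\cdot,\cdot]$ on $V$ such that, for all $u,v\in V$,
  \begin{subequations}
    \label{eq:I}
    \begin{align}
      \label{eq:Ia}
      c_0^{-1}\norm{u}_a^2\le[u,u]&\le c_0\norm{u}_a^2,\\
      \label{eq:Ib}
      |[u,v]-a(u,v)|&\le c_0\as{u}\as{v},\\
      \label{eq:Ic}
      [Tu,u]&\ge c_0^{-1}\as{u}^2 .
    \end{align}
  \end{subequations}
\end{definition}

This inner product is used only in the analysis, and it does not depend on
$V_0$. The next lemma explains the terminology. In it, $\tau\le c_b$ is a number
with $\as{v}\le\tau\norm{v}_a$ for all $v\in V_0$.

\begin{lemma}
  \label{lem:rate}
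  Assume \eqref{eq:I}. Let $0<\theta\le1$ satisfy $\theta\tau^2\le c_0^{-3}$,
  and let $\omega=(4c_0^2c_b^4)^{-1}$. Then
  \begin{equation}
    \label{eq:rate}
    \norm{(I-\omega T_\theta)^n}_a\le
    c_0\Big(1-\frac{\theta\lambda}{8c_0^4c_b^4}\Big)^{n/2}\qquad\forall n\ge0 .
  \end{equation}
\end{lemma}
\begin{proof}
  Let $\nu(u)^2:=\as{u}^2+\theta\norm{P_0u}_a^2\ge\theta\lambda\norm{u}_a^2$.
  By \eqref{eq:Ib} and Young's inequality,
  $[P_0u,u]\ge\frac12\norm{P_0u}_a^2-\frac12c_0^2\tau^2\as{u}^2$. With
  \eqref{eq:Ia}, \eqref{eq:Ic}, and \eqref{eq:B2} we obtain
  \begin{equation}
    \label{eq:fov}
    [T_\theta u,u]\ge(2c_0)^{-1}\nu(u)^2,\qquad
    [T_\theta u,T_\theta u]\le2c_0c_b^4\,\nu(u)^2 .
  \end{equation}
  Hence $v=u-\omega T_\theta u$ satisfies
  $[v,v]\le[u,u]-\omega(2c_0)^{-1}\nu(u)^2
  \le(1-\omega\theta\lambda/(2c_0^2))[u,u]$. Iterate and use \eqref{eq:Ia}.
\end{proof}

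\begin{remark}
  After $n$ steps, GMRES for $T_\theta$ in the energy inner product reduces the
  residual at least by the factor
  \[
    \varrho_n:=\min\{\norm{p(T_\theta)}_a:\ \deg p\le n,\ p(0)=1\},
  \]
  and \eqref{eq:rate} bounds $\varrho_n$. For GMRES in the Euclidean inner
  product, with left or right preconditioning, the factor is at most
  $\operatorname{cond}(A)^{1/2}\varrho_n$. The same bounds hold for the
  $a$-adjoint of $T_\theta$, which is the method called ASH in
  \cite{CaiSarkis}.
\end{remark}

\subsection{The lifting condition}
\label{ss:lifting}

RAS reduces the local solutions $(P_1u,\dots,P_Nu)$, whose energy norm is
$\as{u}$, to the single vector $Tu$. In analogy with \cite{HLR}, we say that
the \emph{lifting condition} holds with constant $c_l\ge1$ if
\begin{equation}
  \label{eq:L}
  \as{u}\le c_l\norm{Tu}_*\qquad\forall u\in V.
\end{equation}
In place of symmetry we require a symmetric positive semidefinite bilinear form
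$m$, and constants $c_m\ge1$ and $\epsilon\ge0$, such that for all $u,v\in V$
\begin{subequations}
  \label{eq:M}
  \begin{align}
    \label{eq:M1}
    c_m^{-1}\norm{v}_*^2\le a(v,v)+m(v,v)&\le c_m\norm{v}_*^2,\\
    \label{eq:M2}
    |a(u,v)-m(Tu,v)|&\le\as{u}\big(c_m\norm{v}_a+\epsilon\norm{v}_*\big),\\
    \label{eq:M3}
    m(Tv,v)&\ge c_m^{-1}\norm{v-Tv}_a^2-\epsilon\norm{v}_*^2 .
  \end{align}
\end{subequations}
We construct such a form in Section~\ref{s:appl}.

\begin{theorem}
  \label{thm:main}
  Assume \eqref{eq:L} and \eqref{eq:M} with $\epsilon\le(10c_m^5c_l^2)^{-1}$.
  Then RAS inherits the bounds of AS, with $c_0$ bounded by a polynomial in
  $c_b$, $c_m$, and $c_l$. Conversely, \eqref{eq:I} implies the lifting
  condition with $c_l=c_0(1+c_0c_b^2)$.
\end{theorem}
\begin{proof}
  \textbf{Step 1.} We add a correction to the energy inner product, in the
  spirit of hypocoercivity \cite{Villani}. Let $Q:=2a+c_mm$. The identity
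  $2a(Tv,v)=\norm{v}_a^2+\norm{Tv}_a^2-\norm{v-Tv}_a^2$ and \eqref{eq:M3} give
  \begin{equation}
    \label{eq:Q}
    Q(Tv,v)\ge\norm{v}_a^2-c_m\epsilon\norm{v}_*^2 .
  \end{equation}
  Define
  \[
    [u,v]:=a(u,v)+M\,Q(Tu,Tv),\qquad M:=1+\tfrac12c_m^3c_l^2 .
  \]
  Since $0\le Q(v,v)\le2c_m^2\norm{v}_*^2$, both \eqref{eq:Ia} and
  \eqref{eq:Ib} follow from \eqref{eq:B2}. Let $f=Tu$. Using \eqref{eq:M2} and
  \eqref{eq:Q} with $v=f$, and then \eqref{eq:L}, we find
  \begin{align*}
    [Tu,u]&=a(u,f)+M\,Q(Tf,f)\\
    &\ge m(f,f)+M\norm{f}_a^2-c_mc_l\norm{f}_*\norm{f}_a
      -\epsilon(c_l+Mc_m)\norm{f}_*^2 .
  \end{align*}
  Here $c_mc_l\norm{f}_*\norm{f}_a\le(2c_m)^{-1}\norm{f}_*^2+(M-1)\norm{f}_a^2$
  and $\epsilon(c_l+Mc_m)\le(4c_m)^{-1}$. By \eqref{eq:M1} and \eqref{eq:L},
  \[
    [Tu,u]\ge(4c_m)^{-1}\norm{f}_*^2\ge(4c_mc_l^2)^{-1}\as{u}^2 .
  \]
  \textbf{Step 2.} If \eqref{eq:I} holds, then by
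  \eqref{eq:dual}--\eqref{eq:B2},
  \[
    c_0^{-1}\as{u}^2\le a(Tu,u)+c_0\as{Tu}\as{u}
    \le(1+c_0c_b^2)\norm{Tu}_*\as{u}.\qedhere
  \]
\end{proof}

Condition \eqref{eq:M2} also forces the small eigenvalues of $T$ to lie near the
real axis. GMRES takes advantage of this.

\begin{lemma}
  \label{lem:gmres}
  Let $\sigma>0$. There are positive constants $\epsilon_\sigma$, $\theta$,
  $c$, and $C$, depending only on $\sigma$, $c_b$, $c_m$, and $c_l$, with the
  following property. If \eqref{eq:L} and \eqref{eq:M} hold with
  $\epsilon\le\epsilon_\sigma$, then for every coarse space $V_0$
  \begin{equation}
    \label{eq:gmres}
    \varrho_n\le C\lambda^{-1}\exp(-c\,n\lambda^{1/2+\sigma})
    \qquad\forall n\ge0 .
  \end{equation}
\end{lemma}
\begin{proof}
  See Appendix~\ref{ss:pf-gmres}.
\end{proof}

Finally, define the \emph{skeleton} $\Gamma$ as the set of nodes $x$ such that,
for some $i$, $x\notin\cN_i$ and $A_{xy}\ne0$ for some $y\in\cN_i$. The RAS
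iteration can be condensed onto $\Gamma$ \cite{Chaouqui}. Condensing the inner
product as well shows that the weights may be changed away from $\Gamma$.

\begin{lemma}
  \label{lem:weights}
  Let $\{X_i\}$ and $\{X_i'\}$ be weights that satisfy \eqref{eq:B} and agree
  on $\Gamma$. Suppose that RAS with weights $X_i'$ inherits the bounds of AS
  with constant $c_0$. Then so does RAS with weights $X_i$, with a constant
  bounded by a polynomial in $c_0$ and $c_b$.
\end{lemma}
\begin{proof}
  See Appendix~\ref{ss:pf-weights}.
\end{proof}

\section{Application to M-matrices and finite elements}
\label{s:appl}

We verify the hypotheses of Theorem~\ref{thm:main} in two stages. We first
reduce them to estimates on individual subdomains. We then prove these
estimates for each class of problems.

\subsection{Preliminaries}
\label{ss:prelim}

In both applications $V$ is identified, through nodal values, with a space of
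continuous piecewise polynomials on a set $\Omega$ that vanish on
$\partial\Omega$. Here $\Omega$ is a domain or a weighted metric graph, and
$a(u,v)=\int_\Omega\nabla u\cdot\nabla v$. The weights are
$X_iv=I_h(\chi_iv)$, where $I_h$ is nodal interpolation and the $\chi_i\ge0$
are continuous functions with sum one. The \emph{core} of subdomain $i$ is
\[
  \cC_i:=\cN_i\setminus\bigcup_{j\ne i}\cN_j .
\]

\begin{definition}[Stationary partition of unity]
  \label{def:stat}
  A stationary partition of unity consists of continuous functions
  $\phi_i\in H^1(\Omega)$ and finite nonnegative measures $\pi_i$ with the
  following properties. The $\phi_i$ are nonnegative and sum to one. Every
  function in $V_i$ vanishes $\pi_i$-almost everywhere. With $\pi:=\sum_i\pi_i$,
  \begin{equation}
    \label{eq:stat}
    a(\phi_i,v)=\int v\chi_i\dd\pi-\int v\dd\pi_i
  \end{equation}
  for all $v\in H^1(\Omega)\cap C(\overline\Omega)$ that vanish on
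  $\partial\Omega$.
\end{definition}

In words, $\pi_i$ is the flux of $\phi_i$ out of subdomain $i$, and all
outgoing flux is fed back to the subdomains in the proportions $\chi_i$. The
definition is suggested by the stochastic interpretation of Schwarz methods due
to Lions \cite{Lions}. Our form $m$ and the associated norms are
\[
  m(u,v):=\int uv\dd\pi,\qquad\norm{v}_\pi^2:=m(v,v),\qquad
  \tn{v}^2:=\norm{v}_a^2+\norm{v}_\pi^2 .
\]
The product rule and \eqref{eq:stat} give, for $v\in V$,
\begin{align}
  \label{eq:cacc}
  \norm{\phi_iv}_a^2=\int\phi_i^2|\nabla v|^2+a(\phi_i,\phi_iv^2)
  &\le\int\phi_i|\nabla v|^2+\int v^2\chi_i\dd\pi,\\
  \label{eq:energy}
  \int v^2\chi_i\dd\pi-\int v^2\dd\pi_i=a(\phi_i,v^2)
  &=2a(v,\phi_iv)-2\int\phi_i|\nabla v|^2 .
\end{align}

\begin{definition}[Local conditions]
  \label{def:local}
  A stationary partition of unity satisfies the local conditions with constants
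  $c_s\ge1$ and $\xi\ge0$ if the following holds. For each point there are at
  most $c_s$ indices $i$ for which the point lies in the support of $\chi_i$ or
  of a function in $V_i$. Moreover, there are seminorms $\norm{\cdot}_i$ on $V$
  and diagonal matrices $\Phi_i:V\to V_i$ such that, for all $u,v\in V$, all
  $w\in V_i$, and all $g\in V$ that vanish on $\cC_i$,
  \begin{subequations}
    \begin{gather}
      \label{eq:H1}
      \tn{w}+\norm{w}_i\le c_s\norm{w}_a,\\
      \label{eq:H2}
      \norm{X_iv}_a\le c_s\norm{v}_i,\qquad\sum_i\norm{v}_i^2\le c_s\tn{v}^2,\\
      \label{eq:H3}
      \norm{X_ig}_a^2+\int g^2\chi_i\dd\pi\le c_s\int\phi_i|\nabla g|^2,\\
      \label{eq:H4}
      |a(u,\phi_iv-\Phi_iv)|\le\xi\norm{u}_i\norm{v}_i,\qquad
      \tn{v-\textstyle\sum_i\Phi_iv}\le\xi\tn{v},\\
      \label{eq:H5}
      \norm{\chi_iv-X_iv}_\pi\le\xi\norm{v}_i .
    \end{gather}
  \end{subequations}
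\end{definition}

Conditions \eqref{eq:H1}--\eqref{eq:H3} are Friedrichs-type inequalities, while
$\xi$ measures interpolation errors.

\begin{theorem}
  \label{thm:local}
  There are absolute constants $C$ and $p$ with the following property. Assume
  the local conditions, let $c=Cc_s^p$, and suppose that $c\,\xi\le1$. Then
  \eqref{eq:B}, \eqref{eq:L}, and \eqref{eq:M} hold with $c_b=c_l=c_m=c$ and
  $\epsilon=c\,\xi$.
\end{theorem}
\begin{proof}
  All constants in this proof, including those hidden in $\lesssim$, are
  bounded by polynomials in $c_s$. We may assume $\xi\le1$.

  \textbf{Step (i).} Finite overlap and \eqref{eq:H1} give
  \begin{equation}
    \label{eq:sum}
    \tn{\textstyle\sum_iw_i}^2\lesssim\sum_i\norm{w_i}_a^2
    \qquad\forall w_i\in V_i .
  \end{equation}
  Thus $\tn{v}\lesssim\norm{v}_*$. The splitting $v=\sum_iX_iv$ and
  \eqref{eq:H2} give the reverse bound. Together with \eqref{eq:H1} and
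  \eqref{eq:H2}, this proves \eqref{eq:B} and \eqref{eq:M1}.

  Next, suppose that $v,v_1,\dots,v_N\in V$ satisfy
  \begin{equation}
    \label{eq:family}
    v-v_i\in V_i,\qquad a(v_i,\Phi_iv_i)=0,\qquad
    \sum_i\norm{v-v_i}_a^2\lesssim\tn{v}^2 .
  \end{equation}
  Then $\sum_i\norm{v_i}_i^2\lesssim\tn{v}^2$ by \eqref{eq:H1} and
  \eqref{eq:H2}. Put $R^2:=\sum_i\int v_i^2\chi_i\dd\pi$ and
  $E:=\sum_i\int\phi_i|\nabla v_i|^2$. We claim that
  \begin{equation}
    \label{eq:balance}
    R^2+2E\le\norm{v}_\pi^2+C\xi\tn{v}^2,\qquad
    \norm{\textstyle\sum_iX_iv_i}_\pi\le R+C\xi\tn{v}.
  \end{equation}
  For the first inequality, apply \eqref{eq:energy} to $v_i$ and sum over $i$.
  Here $v_i=v$ holds $\pi_i$-almost everywhere, and
  $|a(v_i,\phi_iv_i)|\le\xi\norm{v_i}_i^2$ by \eqref{eq:H4}. The second
  inequality follows from $(\sum_i\chi_iv_i)^2\le\sum_i\chi_iv_i^2$,
  \eqref{eq:H5}, and finite overlap.

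  \textbf{Step (ii).} Fix $u\in V$, and let $f=Tu$, $w_i=P_iu$, and
  $u_i=u-w_i$. Let $z\in V$ be equal to $u_i$ on $\cC_i$ for every $i$, and
  $a$-orthogonal to all vectors that vanish on every core. Set
  \[
    y:=u-z,\qquad g_i:=u_i-z=y-w_i,\qquad\text{so that}\qquad
    y=f+\sum_iX_ig_i .
  \]
  Then $g_i$ vanishes on $\cC_i$. As $\cN_i$ meets no other core, $g_i$ is
  $a$-orthogonal to every vector of $V_i$ that vanishes on $\cC_i$. One such
  vector is $\Phi_ig_i$. Another is $e_i:=w_i-X_iy$, because $X_i$ is the
  identity on $\cC_i$. Therefore $\norm{e_i}_a^2=a(P_iy-X_iy,e_i)$, and so
  $\norm{w_i}_a\le\norm{P_iy}_a+2\norm{X_iy}_a$. By \eqref{eq:B2} and
  \eqref{eq:H2},
  \begin{equation}
    \label{eq:uy}
    \as{u}\lesssim\tn{y}.
  \end{equation}

  \textbf{Step (iii).} By Step (ii), \eqref{eq:family} holds for $v=y$ and
  $v_i=g_i$. Denote the corresponding quantities by $R_g$ and $E_g$, and let
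  $F:=\norm{f}_\pi+C\xi\tn{y}$. From \eqref{eq:balance} we get
  $\norm{y}_\pi\le F+R_g$, and then
  \[
    2E_g\le F^2+2FR_g+C\xi\tn{y}^2 .
  \]
  Since $R_g^2\le c_sE_g$ by \eqref{eq:H3}, we have $2FR_g\le c_sF^2+E_g$.
  Using also \eqref{eq:sum} and \eqref{eq:H3},
  \begin{equation}
    \label{eq:Eg}
    \tn{y-f}^2\lesssim E_g\lesssim\norm{f}_\pi^2+\xi\tn{y}^2 .
  \end{equation}
  For $\xi$ as small as assumed, this yields $\tn{y}\lesssim\tn{f}$. With
  \eqref{eq:uy} and \eqref{eq:M1} we obtain the lifting condition \eqref{eq:L}.

  \textbf{Step (iv).} Condition \eqref{eq:family} also holds for $v=u$ and
  $v_i=u_i$, with quantities $R_u$ and $E_u$. We have $\sum_iX_iu_i=u-f$, and
  $R_u\lesssim\tn{u}$ by \eqref{eq:balance}. Hence \eqref{eq:balance} gives
  $\norm{u-f}_\pi^2+2E_u\le\norm{u}_\pi^2+C\xi\tn{u}^2$, that is,
  \[
    2m(f,u)\ge\norm{f}_\pi^2+2E_u-C\xi\tn{u}^2 .
  \]
  On the other hand $u-f=z+(y-f)$, and
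  $\norm{z}_a^2=\sum_i\int\phi_i|\nabla(u_i-g_i)|^2\le2E_u+2E_g$. By
  \eqref{eq:Eg} and $\tn{y}\lesssim\tn{f}\lesssim\tn{u}$,
  \[
    \norm{u-f}_a^2\lesssim E_u+\norm{f}_\pi^2+\xi\tn{u}^2 .
  \]
  The last two displays prove \eqref{eq:M3}.

  \textbf{Step (v).} Let $v\in V$. Since $a(u,\Phi_iv)=a(w_i,\Phi_iv)$, it
  follows from \eqref{eq:dual}, \eqref{eq:H1}, \eqref{eq:H2}, and
  \eqref{eq:H4} that
  \[
    \Big|a(u,v)-\sum_ia(w_i,\phi_iv)\Big|\lesssim\xi\as{u}\tn{v}.
  \]
  The product rule, and \eqref{eq:stat} tested with $w_iv$, give
  \[
    a(w_i,\phi_iv)=\int\chi_iw_iv\dd\pi
    +\int\big(2\phi_i\nabla w_i-\nabla(\phi_iw_i)\big)\cdot\nabla v .
  \]
  By \eqref{eq:H5}, the first terms on the right sum to $m(Tu,v)$ up to an
  error of at most $C\xi\as{u}\norm{v}_\pi$. By \eqref{eq:cacc},
  \eqref{eq:H1}, and finite overlap, the sum of the second terms has modulus at
  most $C\as{u}\norm{v}_a$. This proves \eqref{eq:M2}.
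\end{proof}

\subsection{M-matrices}
\label{ss:mmatrix}

Let $A$ be symmetric positive definite, with nonpositive off-diagonal entries
and nonnegative row sums. Distances and paths refer to the graph of $A$. Let
$\cD_1,\dots,\cD_N$ be a partition of $\cN$, and let $X_i$ be multiplication by
the indicator of $\cD_i$. We assume that, after scaling $A$, the following hold
for some $\gamma\ge1$.
\begin{enumerate}
\item[(D1)] Each row has at most $\gamma$ nonzero off-diagonal entries, and
  their moduli lie in $[1,\gamma]$.
\item[(D2)] $\cD_i\subset\cN_i$, and every node of $\cN_i$ is within distance
  $\gamma$ of $\cD_i$.
\item[(D3)] Every node of $\cD_i$ is joined to $\cC_i$ by a path in $\cD_i$
  with at most $\gamma$ edges.
\end{enumerate}
This is the original RAS method with a fixed number of layers of overlap.
Condition (D1) holds, for example, for the five- and seven-point
discretizations of $-\nabla\cdot(\alpha\nabla u)$ with a scalar coefficient
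between two positive constants. Condition (D3) holds for boxes whose sides are
longer than twice the overlap, and it also admits irregular subdomains.

To enter the setting of Section~\ref{ss:prelim}, replace each edge $xy$ by a
unit interval with measure $|A_{xy}|\dd t$. To each node $x$ with row sum
$s_x>0$ attach a further unit interval with measure $s_x\dd t$. The free ends
of these further intervals form $\partial\Omega$. Vectors are identified with
functions that are linear on each interval. The function $\chi_i$ is the
piecewise linear indicator of $\cD_i$, where a free end takes the value of the
node to which it is attached.

\subsubsection{M-matrices: convergence of RAS}

\begin{lemma}
  \label{lem:mmatrix}
  Under (D1)--(D3) there is a stationary partition of unity that satisfies the
  local conditions with $\xi=0$ and with $c_s$ depending only on $\gamma$.
\end{lemma}
\begin{proof}
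  See Appendix~\ref{s:pf-mmatrix}.
\end{proof}

\begin{theorem}
  \label{thm:mmatrix}
  Under (D1)--(D3), RAS inherits the bounds of AS. For every coarse space,
  \eqref{eq:rate} holds with $c_0$ and $c_b$ depending only on $\gamma$, and
  \eqref{eq:gmres} holds with $\theta$, $c$, and $C$ depending only on $\gamma$
  and $\sigma$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:mmatrix} and Theorem~\ref{thm:local}, the hypotheses of
  Theorem~\ref{thm:main} and Lemma~\ref{lem:gmres} hold with $\epsilon=0$.
\end{proof}

\subsubsection{A counterexample}

Condition (D3) cannot be dropped. Let $A=\operatorname{tridiag}(-1,2,-1)$, let
the $\cD_i$ be consecutive blocks of a fixed length, and let $\cN_i$ be the
union of $\cD_i$ and its neighbouring blocks. Then (D1) and (D2) hold, but the
cores are empty.

Let $u=1$ on the odd blocks and $u=0$ on the even blocks. For $3\le i\le N-2$,
the two nodes adjacent to $\cN_i$ lie in $\cD_{i-2}$ and $\cD_{i+2}$, where $u$
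has the same value as on $\cD_i$. The discrete harmonic function $u-P_iu$
equals this value throughout $\cN_i$, so $X_iP_iu=0$. Hence $Tu$ is bounded by
one and supported in four blocks, and $\norm{Tu}_*\le C$. However,
$|(Au)_x|\ge1$ at the end nodes of these $\cD_i$, so
$\norm{P_iu}_a^2\ge\frac12$. Therefore $c_l\ge cN^{1/2}$. By
Theorem~\ref{thm:main}, RAS does not inherit the bounds of AS uniformly in $N$.

The failure is visible in the two-level method. Let $V_0$ consist of the
piecewise linear functions with one breakpoint in each even block. Then
$\lambda$ is bounded below independently of $N$. But $u$ vanishes at the
breakpoints, so $P_0u=0$ and $\norm{T_\theta u}_a\le CN^{-1/2}\norm{u}_a$ for
every $\theta$.

\subsection{Finite elements}
\label{ss:fem}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded polytopal domain. Consider a
conforming shape-regular simplicial mesh whose cells $K$ have diameter
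$h_K\le h$. Let $V\subset H_0^1(\Omega)$ be the Lagrange space of degree $k$,
with functions extended by zero. No angle condition is imposed, so a discrete
maximum principle is not available.

We write $E^r:=\{x\in\R^d:\dist(x,E)<r\}$, and $\norm{\cdot}_E$ for the
$L^2(E)$ norm. Let $D_1,\dots,D_N$ be closed sets with union $\overline\Omega$,
typically the non-overlapping subdomains. Let $U_i\subset\R^d$ be open
enlargements of them, and let $V_i$ be spanned by the nodal basis functions
whose support is contained in $U_i$. We assume the following for some
$\delta\ge h$ and $\gamma\ge8$.
\begin{enumerate}
\item[(G1)] $D_i^{8\delta}\subset U_i\subset D_i^{\gamma\delta}$, and each ball
  of radius $\delta$ meets at most $\gamma$ of the $U_i$.
\item[(G2)] $|B(x,r)\setminus U_i|\ge r^d/\gamma$ for all $x\in\partial U_i$
  and $r\le\delta$.
\item[(G3)] Each point of $D_i$ is joined, by a curve in $D_i$ of length at
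  most $\gamma\delta$, to the centre of a \emph{core ball}. This is a ball of
  radius $\delta/\gamma$ in $D_i$ that meets no $U_j$ with $j\ne i$.
\end{enumerate}
Thus $\delta$ is proportional to the overlap. For example, the conditions hold
with $U_i=D_i^{8\delta}$ if the $D_i$ are non-overlapping convex sets of
bounded aspect ratio and inradius at least $16\delta$. We call a constant
\emph{uniform} if it depends only on $d$, $k$, $\gamma$, and the shape
regularity of the mesh.

\subsubsection{Finite elements: Lipschitz weights}

Let the $\chi_i$ be Lipschitz on each cell and vanish outside $D_i^\delta$.
Define $\kappa|_K:=\max_i\norm{\nabla\chi_i}_{L^\infty(K)}$, and $\kappa:=0$
outside $\Omega$. Let $\Lambda\ge1$ be such that, for every ball $B$ of radius
$\delta$,
\begin{equation}
  \label{eq:Lambda}
  \norm{\kappa v}_B\le\Lambda\norm{v}_{1,B}\quad\forall v\in H^1(B),\qquad
  \norm{v}_{1,B}^2:=\norm{\nabla v}_B^2+\delta^{-2}\norm{v}_B^2 .
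\end{equation}
Under the usual assumption $|\nabla\chi_i|\le\gamma/\delta$ we may take
$\Lambda=\gamma$.

\begin{lemma}
  \label{lem:fem}
  Assume (G1)--(G3) and $\delta\ge8\gamma h$. There are uniform constants
  $C,\alpha>0$ and a stationary partition of unity that satisfies the local
  conditions with $c_s=C\Lambda^2$ and $\xi=C\Lambda(h/\delta)^{\alpha/6}$.
\end{lemma}
\begin{proof}
  See Appendix~\ref{s:pf-fem}.
\end{proof}

\begin{theorem}
  \label{thm:fem}
  Assume (G1)--(G3). There are uniform constants $C$ and $p$ such that, if
  $\delta\ge C\Lambda^ph$, then RAS inherits the bounds of AS with
  $c_0,c_b\le C\Lambda^p$. Moreover, \eqref{eq:gmres} holds once $\delta/h$
  exceeds a threshold. This threshold, $\theta$, and the constants in
  \eqref{eq:gmres} depend only on $\sigma$, $\Lambda$, and uniform constants.
\end{theorem}
\begin{proof}
  Every smallness requirement in Theorems~\ref{thm:main} and~\ref{thm:local}
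  asks that $\xi$ times a polynomial in $c_s$ be at most one. By
  Lemma~\ref{lem:fem}, this holds for $\delta/h\ge C\Lambda^p$. For fixed
  $\Lambda$ we also have $\epsilon\to0$ as $h/\delta\to0$, so
  Lemma~\ref{lem:gmres} applies.
\end{proof}

In particular, with $|\nabla\chi_i|\le\gamma/\delta$ and a standard coarse
space, GMRES reaches a fixed tolerance in $O((H/\delta)^{1/2+\sigma})$
iterations, independently of $h$ and $N$.

\subsubsection{Finite elements: Boolean weights}

Now give each node an owner $i$ such that the node lies in $D_i$, and let $X_i$
retain the nodes owned by $i$. We require that the skeleton cross the
interfaces between owners transversally.
\begin{enumerate}
\item[(G4)] There is a union $Z$ of points ($d=2$) or line segments ($d=3$), at
  most $\gamma$ of which meet any ball of radius $\delta$, such that
  $\gamma|x-y|\ge\min\{\delta,\dist(x,Z)\}$ whenever $x,y\in\Gamma$ have
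  different owners.
\end{enumerate}
For example, let the $D_i$ form a Cartesian grid of boxes with sides at least
$32\delta$, and enlarge each box by $8\delta$ in every direction. Each node of
$\Gamma$ is within $h$ of some $\partial U_i$. On a quasi-uniform mesh, (G4)
then holds with $Z$ formed by the intersections of the hyperplanes bounding the
$D_j$ with the perpendicular hyperplanes bounding the $U_i$.

\begin{theorem}
  \label{thm:boolean}
  Assume (G1)--(G4) and that the mesh is quasi-uniform. There are constants
  $\ell_0$, $C$, and $p$, depending only on uniform constants and on the
  quasi-uniformity, with the following property. If $\ell:=\delta/h\ge\ell_0$,
  then RAS with Boolean weights inherits the bounds of AS with
  $c_0,c_b\le C\ell^p$.
\end{theorem}
\begin{proof}
  \textbf{Step (i).} We construct Lipschitz weights that agree with the $X_i$
  on $\Gamma$. Let $r(x):=\min\{\delta,h+\dist(x,Z)\}$. Distinct nodes are at
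  distance $\gtrsim h$. By (G4), there is therefore $c_1\in(0,\frac12]$ with
  $|x-y|\ge c_1r(x)$ for all $x,y\in\Gamma$ with different owners. Let
  $\Gamma_i$ be the nodes of $\Gamma$ owned by $i$, and define
  \[
    b_i(x):=\max_{y\in\Gamma_i}\Big(1-\frac{|x-y|}{c_1r(y)}\Big)_+,\qquad
    \tilde\chi_i:=b_i+\big(1-\max_jb_j\big)
    \Big(1-\frac{\dist(\cdot,D_i)}{\delta}\Big)_+ ,
  \]
  with $b_i=0$ if $\Gamma_i$ is empty. Then $\sum_j\tilde\chi_j\ge1$ on
  $\overline\Omega$. The functions $\chi_i':=\tilde\chi_i/\sum_j\tilde\chi_j$
  vanish outside $D_i^\delta$ and agree with the Boolean weights on $\Gamma$.
  Since $r$ is $1$-Lipschitz and $r\ge h$, they satisfy $\kappa\lesssim1/r$.

  \textbf{Step (ii).} Leray's inequality on a planar disc of radius $R$ states
  that
  \[
    \int\frac{v^2}{|x|^2\log^2(R/|x|)}\le4\int|\nabla v|^2
    \qquad\forall v\in H_0^1(B(0,R)).
  \]
  For $R=4\delta$ it gives
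  $\int v^2(h+|x|)^{-2}\lesssim\log^2(4\ell)\int|\nabla v|^2$. Given a ball $B$
  of radius $\delta$, extend $v\in H^1(B)$ to $H_0^1(2B)$. Apply the inequality
  about each piece of $Z$ that meets $2B$; for $d=3$, do so in the planes
  orthogonal to the segment. This proves \eqref{eq:Lambda} for the $\chi_i'$
  with $\Lambda\lesssim\log(4\ell)$. Hence Theorem~\ref{thm:fem} applies to
  these weights when $\ell\ge\ell_0$.

  \textbf{Step (iii).} Let $w\in V_i$. On a cell whose nodes have a single
  owner, $X_iw$ equals $w$ or $0$. Every other cell meets two of the $D_j$, and
  on it $\norm{\nabla X_iw}_K\lesssim h^{-1}\norm{w}_K$. The Friedrichs
  inequality \eqref{eq:fried} now gives $\norm{X_iw}_a\lesssim\ell\norm{w}_a$.
  So the Boolean weights satisfy \eqref{eq:B}, and Lemma~\ref{lem:weights}
  completes the proof.
\end{proof}

For a fixed number of layers $\ell\ge\ell_0$ and a standard coarse space, GMRES
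with Boolean RAS therefore needs $O(H/h)$ iterations, independently of $N$.

\begin{remark}
  \label{rem:theta}
  In the classical setting with small overlap, \eqref{eq:rate} holds with
  $\theta=1$. Indeed, let the $D_i$ be the cells of a quasi-uniform coarse mesh
  of size $H$, and let $V_0\subset V$ be its space of linear elements. Let
  $\zeta$ equal one on the interfaces, vanish at distance $\delta$ from them,
  and satisfy $|\nabla\zeta|\le1/\delta$. Each $v\in V_0$ is harmonic inside
  every $D_j$. So, with $S$ the overlap strip in \eqref{eq:fried},
  \[
    a(v,w)=a(v,\zeta w)\lesssim\norm{\nabla v}_{S\cap U_i}\norm{w}_a
    \qquad\forall w\in V_i .
  \]
  The set $S$ occupies a fraction $O(\delta/H)$ of each coarse cell, so
  $\tau^2\lesssim\delta/H$. Thus $\theta=1$ is admissible in
  Lemma~\ref{lem:rate} when $H/\delta\ge Cc_0^3$.
\end{remark}

\section{Conclusions}
\label{s:concl}

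We have shown that RAS inherits the bounds of AS for M-matrices and for finite
element discretizations of the Poisson equation, provided that the subdomains
have accessible cores. Under our hypotheses, every eigenvalue estimate for AS,
with any coarse space, gives a convergence estimate for RAS. The lifting
condition is necessary for this transfer and can fail without cores.

The results concern GMRES and the damped stationary iteration. Outside the
setting of Remark~\ref{rem:theta}, the coarse correction may need a fixed
weight smaller than one. We have not treated elliptic systems, nor finite
element matrices that are not M-matrices when the overlap is below the stated
threshold.

\appendix

\section{The general framework: Proofs}

\subsection{Proof of Lemma~\ref{lem:gmres}}
\label{ss:pf-gmres}

We take $\epsilon$ small enough for Theorem~\ref{thm:main}, and
$\theta\le c_0^{-3}c_b^{-2}$. We complexify $V$ and extend all forms
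sesquilinearly, which changes the bounds by absolute factors only. The
constants $c_1$, $C_1\ge1$, and $C_2$ below depend only on $c_b$, $c_m$, and
$c_l$.

\textbf{Step (i).} Let $\nu$ be as in the proof of Lemma~\ref{lem:rate}. By
\eqref{eq:dual}--\eqref{eq:B2} and \eqref{eq:Ib}, we have
$|[T_\theta u,u]|\lesssim\nu(u)^2\lesssim[u,u]$. Together with \eqref{eq:fov},
this shows that the field of values $W$ of $T_\theta$ with respect to
$[\cdot,\cdot]$ satisfies
\[
  W\subset\{z:\ \re z\ge c_1\theta\lambda,\ |z|\le C_1\re z,\ |z|\le C_1\}.
\]
For $z\notin W$ we have $\norm{(T_\theta-z)^{-1}}_a\le c_0/\dist(z,W)$.

\textbf{Step (ii).} We claim that, for $\norm{u}_a=1$ and all $z\in\mathbb C$,
\begin{equation}
  \label{eq:thin}
  \norm{(T_\theta-z)u}_a\ge|\im z|
  -C_2|z|\big(|z|^{1/2}+\theta^{1/2}+\epsilon\big).
\end{equation}
We may assume that the left-hand side is at most $|z|$. Then
$\norm{T_\theta u}_a\le2|z|$. Hence $\nu(u)^2\lesssim|z|$ by \eqref{eq:fov},
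and $\norm{Tu}_a\le2|z|+\theta^{1/2}\nu(u)$. The numbers $a(P_0u,u)$ and
$m(Tu,Tu)$ are real. So \eqref{eq:M2} with $v=Tu$ gives
\[
  |\im a(T_\theta u,u)|\lesssim\as{u}\norm{Tu}_a+\epsilon\as{u}^2
  \lesssim|z|\big(|z|^{1/2}+\theta^{1/2}+\epsilon\big).
\]
As $|a(T_\theta u,u)-z|\le\norm{(T_\theta-z)u}_a$, the claim follows.

\textbf{Step (iii).} Choose $\beta\in(0,\frac12]$ with
$\pi/(2\pi-2\arctan2\beta)\le\frac12+\sigma$. Then fix $r\le1$, $\theta$, and
$\epsilon_\sigma$ so small that
\[
  C_2\big((4C_1r)^{1/2}+\theta^{1/2}+\epsilon_\sigma\big)\le\beta/(4C_1).
\]
With $R=C_1+2$, define the polygon
\[
  \cK:=\{0\le\re z\le r,\ |\im z|\le2\beta\re z\}
  \cup\{r\le\re z\le R,\ |\im z|\le R\}.
\]
Let $s=c_2\lambda$, where $c_2=\min\{r/(1+c_b^2),c_1\theta/4\}$, so that
$s\le r$. Suppose that $z$ is not an interior point of $s+\cK$ and that
$\dist(z,W)<s$. Step (i) gives $\re z\ge3s$, $|z|\le2C_1\re z$, and $|z|<R$.
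By the shape of $\cK$, it follows that $\re z\le r+s\le2r$ and
\[
  |\im z|\ge2\beta(\re z-s)\ge\beta|z|/(2C_1).
\]
The right-hand side of \eqref{eq:thin} is then at least $\beta|z|/(4C_1)$.
Points with $\dist(z,W)\ge s$ are covered by Step (i). Thus the spectrum of
$T_\theta$ lies in the interior of $s+\cK$, and the resolvent is bounded by
$C/s$ on its boundary. By Cauchy's formula,
\[
  \norm{p(T_\theta)}_a\le Cs^{-1}\max_{s+\cK}|p|
  \qquad\text{for every polynomial }p .
\]

\textbf{Step (iv).} We use Faber polynomials, as is customary for GMRES
\cite{BGT}. Let $\Psi$ map the exterior of $\cK$ conformally onto the exterior
of the unit disc, with $\Psi(\infty)=\infty$ and $\Psi'(\infty)>0$. Let $F_n$ be
the polynomial part of $\Psi^n$; it has real coefficients by symmetry. A
polygon has bounded rotation, so $|F_n|\le C$ on $\cK$ uniformly in $n$
\cite[Chapter I, \S6]{Gaier}. The maximum principle then gives
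$|F_n-\Psi^n|\le C+1$ outside $\cK$. The exterior angle of $\cK$ at $0$ is
$2\pi-2\arctan2\beta$. By the Schwarz--Christoffel formula and the choice of
$\beta$, we have $|\Psi(-s)|\ge1+cs^{1/2+\sigma}$. If
$|\Psi(-s)|^n\ge2(C+1)$, then $p(z)=F_n(z-s)/F_n(-s)$ gives \eqref{eq:gmres}.
Otherwise \eqref{eq:gmres} follows from $\varrho_n\le1$. \qed

\subsection{Proof of Lemma~\ref{lem:weights}}
\label{ss:pf-weights}

Let $T$ and $T'$ be the two RAS operators, and let $V_I$ be the space of
vectors that vanish on $\Gamma$. Then $T-T'$ maps $V$ into $V_I$.

Let $v\in V_I$. The part of $v$ outside $\cN_i$ is $a$-orthogonal to $V_i$, so
$P_iv$ is the restriction of $v$ to $\cN_i$. Hence $Tv=v$. Furthermore, two
nodes $x,y\notin\Gamma$ with $A_{xy}\ne0$ belong to the same sets $\cN_i$.
Assigning each node to the first $\cN_i$ that contains it therefore splits $v$
orthogonally, and so $\norm{v}_*\le\norm{v}_a$.

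Let $[\cdot,\cdot]'$ be the inner product for $T'$, and let $J$ be the
corresponding orthogonal projection onto $V_I$. By \eqref{eq:dual} and
\eqref{eq:Ib},
\[
  [Ju,Ju]'=[u,Ju]'\le(1+c_0c_b)\as{u}\norm{Ju}_a,
\]
so $\norm{Ju}_a\le c_0(1+c_0c_b)\as{u}$. With $\eta=(c_0^2c_b^4)^{-1}$, define
\[
  [u,v]:=[u,v]'-(1-\eta)[Ju,Jv]' .
\]
This is the Schur complement of $[\cdot,\cdot]'$ on $\Gamma$ plus a small
multiple of its interior part. It satisfies \eqref{eq:Ia} and \eqref{eq:Ib}
with polynomial constants. Write $u=p+q$ with $q=Ju$. Then $Tu=Tp+q$ and
$[Tp,p]'=[T'p,p]'$. Since $[Tp,Tp]'\le c_0c_b^4\as{p}^2$, Young's inequality
gives
\[
  [Tu,u]=[T'p,p]'+\eta[Tp+q,q]'\ge(2c_0)^{-1}\as{p}^2+\tfrac12\eta[q,q]' .
\]
As $\as{u}\le\as{p}+c_b\norm{q}_a$, this proves \eqref{eq:Ic}. \qed

\section{M-matrices: Proof of Lemma~\ref{lem:mmatrix}}
\label{s:pf-mmatrix}

Constants in this appendix depend only on $\gamma$.

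\textbf{Step (i).} The inverses of $A$ and of its principal submatrices are
entrywise nonnegative. Let $\mu^0:=s=A\mathbf 1\ge0$. Given $\mu^n\ge0$, let
$\phi_i^n\in V_i$ solve $A\phi_i^n=X_i\mu^n$ on $\cN_i$, and set
\[
  \pi_i^n:=X_i\mu^n-A\phi_i^n,\qquad\mu^{n+1}:=\sum_i\pi_i^n .
\]
Then $\phi_i^n\ge0$. The vector $\pi_i^n$ vanishes on $\cN_i$ and is
nonnegative elsewhere. Moreover,
$A^{-1}\mu^{n+1}=A^{-1}\mu^n-\sum_i\phi_i^n$ and $A^{-1}\mu^0=\mathbf 1$. Hence
$\phi_i:=\sum_n\phi_i^n$ converges. By the equation for $\phi_i^n$, so do
$\sum_n\mu^n$ and $\pi_i:=\sum_n\pi_i^n$. We conclude that
\[
  \sum_i\phi_i=\mathbf 1,\qquad A\phi_i=X_i(s+\pi)-\pi_i .
\]
Regard $\pi_i$ as an atomic measure on the nodes. Extend $\phi_i$ linearly
along the intervals, with $\phi_i=\chi_i$ on $\partial\Omega$. Then
$a(\phi_i,v)=\sum_xv(x)(A\phi_i-X_is)_x$, which gives \eqref{eq:stat}.

Let $\Phi_iv:=I_h(\phi_iv)$. These operators sum to the identity. A function
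that vanishes at both ends of every interval is $a$-orthogonal to $V$ and has
zero $\pi$-norm. Hence \eqref{eq:H4} and \eqref{eq:H5} hold with $\xi=0$.
Finite overlap follows from (D1) and (D2).

\textbf{Step (ii).} Let $S$ be the set of nodes within distance $\gamma+1$ of
at least two of the $\cD_j$. The measure $\pi$ is carried by $S$, and
$\pi(x)\le\sum_{y\ne x}|A_{xy}|\le\gamma^2$. Define $\norm{v}_i^2$ as the
energy of $v$ on the intervals with an end in $\cN_i$, plus
$\sum_{x\in S\cap\cN_i}v(x)^2$.

Fix $i$. By (D3), each $x\in S$ is within distance $2\gamma+1$ of a core
$\cC_j$ with $j\ne i$, and every $w\in V_i$ vanishes there. Summing differences
along paths gives
\begin{equation}
  \label{eq:friedgraph}
  \sum_{x\in S}w(x)^2\lesssim\norm{w}_a^2\qquad\forall w\in V_i,
\end{equation}
which proves \eqref{eq:H1}. An edge between two different $\cD_j$ has its ends
in $S$, so $\norm{X_iv}_a\lesssim\norm{v}_i$. Linear interpolation does not
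increase the energy. Thus, by \eqref{eq:friedgraph} and \eqref{eq:cacc},
\[
  \sum_{x\in S}v(x)^2\lesssim\sum_i\norm{\Phi_iv}_a^2
  \le\sum_i\norm{\phi_iv}_a^2\le\tn{v}^2 .
\]
This proves \eqref{eq:H2}.

\textbf{Step (iii).} Let $x\in\cD_i$ and let $y$ be a neighbour of $x$. From
$(A\phi_i)_x\ge s_x$ and (D1) we get $(s_x+\gamma^2)\phi_i(x)\ge s_x+\phi_i(y)$,
so $\phi_i(x)\ge\gamma^{-2}\phi_i(y)$. Since $\phi_i=1$ on $\cC_i$, (D3) gives
$\phi_i\ge\gamma^{-2\gamma}$ on $\cD_i$. Therefore $\int\phi_i|\nabla g|^2$
controls the energy of $g$ on all intervals with an end in $\cD_i$. If $g$
vanishes on $\cC_i$, then by (D3) this energy controls
$\sum_{x\in\cD_i}g(x)^2$ as well. This proves \eqref{eq:H3}. \qed

\section{Finite elements: Proof of Lemma~\ref{lem:fem}}
\label{s:pf-fem}

Constants in this appendix are uniform. We construct the partition of unity on
a neighbourhood of $\overline\Omega$, so that no boundary regularity is needed.
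Let $\widehat\Omega:=\Omega^{5\delta}$. For
$x\in\widehat\Omega\setminus\overline\Omega$, set $\chi_i(x)=1$ for the first
$i$ with $x\in D_i^{5\delta}$, and $\chi_j(x)=0$ for all other $j$. Then
$\chi_i$ is a Borel function that vanishes outside $D_i^{5\delta}$. This set has
distance at least $3\delta$ from $\partial U_i$.

\begin{lemma}
  \label{lem:pot}
  On $\Omega^{4\delta}$ there are nonnegative functions
  $\phi_i\in H^1_{\mathrm{loc}}$ that vanish outside $U_i$, and nonnegative
  measures $\pi_i$ carried by $\partial U_i$, such that
  \begin{equation}
    \label{eq:pde}
    \sum_i\phi_i=1,\qquad-\Delta\phi_i=\chi_i\pi-\pi_i,\qquad\pi=\sum_i\pi_i .
  \end{equation}
  They have the following properties, with a uniform $\alpha\in(0,1)$.
  \begin{enumerate}
  \item[(a)] For every ball $B$ of radius $\delta$ centred in $\Omega^\delta$
    and every continuous $v\in H^1(\R^d)$,
    \[
      \int_Bv^2\dd\pi+\norm{v\nabla\phi_i}_B^2\lesssim\norm{v}_{1,B}^2 .
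    \]
  \item[(b)] For $x\in\overline\Omega$ and $r\le\delta/4$, we have
    $\pi(B(x,r))\lesssim r^{d-2}(r/\delta)^\alpha$. The $\phi_i$ are continuous
    on $\Omega^\delta$, with oscillation $\lesssim(r/\delta)^\alpha$ on
    $B(x,r)$.
  \item[(c)] $\phi_i\gtrsim1$ on $D_i^{3\delta}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \textbf{Step (i).} Let $\psi^0\in H_0^1(\widehat\Omega)$ be the capacitary
  potential of the closure of $\Omega^{4\delta}$. It is superharmonic, takes
  values in $[0,1]$, and equals one on $\Omega^{4\delta}$.

  Suppose that $\psi^n\in H_0^1(\widehat\Omega)$ and
  $\mu^n:=-\Delta\psi^n\ge0$. Then $\chi_i\mu^n\in H^{-1}(\widehat\Omega)$,
  because $0\le\chi_i\mu^n\le\mu^n$. Let
  $\phi_i^n\in H_0^1(U_i\cap\widehat\Omega)$ solve
  $-\Delta\phi_i^n=\chi_i\mu^n$, and extend it by zero. It is nonnegative. For
  $0\le\zeta\in C_c^\infty(\widehat\Omega)$, test the equation with
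  $\zeta\min(\phi_i^n/t,1)$ and let $t\to0$. This gives
  $\int\nabla\phi_i^n\cdot\nabla\zeta\le\int\zeta\chi_i\dd\mu^n$. Therefore
  $\pi_i^n:=\chi_i\mu^n+\Delta\phi_i^n$ is a nonnegative measure on
  $\widehat\Omega$, and it is carried by $\partial U_i$. Put
  $\psi^{n+1}:=\psi^n-\sum_i\phi_i^n$. Then $\mu^{n+1}=\sum_i\pi_i^n\ge0$, so
  $0\le\psi^{n+1}\le\psi^n$. Also
  \[
    \norm{\nabla\psi^n}^2=\langle\mu^n,\psi^n\rangle
    \le\langle\mu^n,\psi^0\rangle\le\norm{\nabla\psi^n}\,\norm{\nabla\psi^0}.
  \]
  Hence $\psi^n$ decreases to some $\psi\in H_0^1(\widehat\Omega)$, and
  $\phi_i:=\sum_n\phi_i^n\le1$.

  Let $B(x,2r)\subset\widehat\Omega$ with $r\le\delta$. If $\chi_i$ does not
  vanish identically on $B(x,r)$, then $B(x,2r)\subset U_i$. Testing with a
  cutoff function then gives
  $(\chi_i\mu^n)(B(x,r))\lesssim r^{-2}\int\phi_i^n$. So $\sum_n\mu^n$ is
  locally finite. In particular $\Delta\psi=0$, and so $\psi=0$. With
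  $\pi_i:=\sum_n\pi_i^n$, summation over $n$ yields \eqref{eq:pde}, because
  $\psi^0=1$ and $\mu^0=0$ on $\Omega^{4\delta}$.

  \textbf{Step (ii).} A ball of radius $\delta$ cannot meet both
  $D_i^{5\delta}$ and $\partial U_i$. Thus
  $|\Delta\phi_i|=\chi_i\pi+\pi_i\le\pi$. Moreover, on each such ball in
  $\Omega^{4\delta}$, either $F=\phi_i$ or $F=1-\phi_i$ is subharmonic with
  values in $[0,1]$. In particular $\phi_i\in H^1_{\mathrm{loc}}$. Let $v$ be
  compactly supported in the ball. The inequality
  $\int\nabla F\cdot\nabla(Fv^2)\le0$ gives
  $\norm{v\nabla F}\le2\norm{\nabla v}$, and then
  \[
    \int v^2\dd|\Delta\phi_i|=-2\int v\nabla v\cdot\nabla F
    \le4\norm{\nabla v}^2 .
  \]
  To obtain (a), extend $v|_B$ to a function supported in $2B$, apply a smooth
  partition of unity on the scale $\delta$, and use (G1).

  \textbf{Step (iii).} Let $x\in\partial U_j\cap\Omega^{3\delta}$. Then $\phi_j$
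  is subharmonic on $B(x,\delta)$. For $y\in B(x,r)$ and $r\le\delta/3$, apply
  the mean value inequality on $B(y,2r)$. By (G2),
  \[
    \sup_{B(x,r)}\phi_j\le(1-c)\sup_{B(x,3r)}\phi_j .
  \]
  Hence $\phi_j\lesssim(r/\delta)^\alpha$ on $B(x,r)$ for some
  $\alpha\in(0,1)$. Testing $\Delta\phi_j=\pi_j$ with a cutoff function gives
  $\pi_j(B(x,r))\lesssim r^{d-2}(r/\delta)^\alpha$ for $r\le\delta/2$. By (G1),
  $\pi$ obeys the same bound on all balls centred in $\Omega^{2\delta}$ with
  $r\le\delta/4$.

  A compactly supported measure with mass $O(r^{d-2+\alpha})$ in balls of
  radius $r$ has an $\alpha$-H\"older Newtonian potential, as one sees by
  summing over dyadic annuli (see also \cite{Carleson}). On balls of radius
  comparable to $\delta$, the function $\phi_i$ is such a potential plus a
  bounded harmonic function. After scaling, this proves (b).

  \textbf{Step (iv).} The function $\phi_i$ is nonnegative and superharmonic on
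  $D_i^{4\delta}$, and it equals one on the core balls of $D_i$. Let
  $x,x'\in D_i^{3\delta}$ with $|x-x'|\le\delta/4$. The mean value inequality on
  balls of radius $\delta/2$ gives
  \[
    \inf_{B(x',\delta/\gamma)}\phi_i\gtrsim\inf_{B(x,\delta/\gamma)}\phi_i .
  \]
  By (G3), every point of $D_i^{3\delta}$ is reached from the centre of a core
  ball in a bounded number of such steps. This proves (c).
\end{proof}

The restrictions of $\phi_i$ and $\pi_i$ to $\Omega$ form a stationary
partition of unity. It remains to check the local conditions.

\begin{proof}[Proof of Lemma~\ref{lem:fem}]
  Finite overlap follows from (G1). We repeatedly cover a set by balls of
  radius $\delta$ that are centred in the set and have bounded overlap.

  \textbf{Step (i).} Let $O:=\bigcup_{i\ne j}(U_i\cap U_j)$ and
  $S:=O^{3\delta}$. Outside $\overline O$, the functions $\chi_i$ and $\phi_i$
  are locally constant and $\pi$ vanishes. Define
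  \[
    \norm{v}_i^2:=\norm{\nabla v}_{U_i^{3\delta}}^2
    +\delta^{-2}\norm{v}_{S\cap U_i^{3\delta}}^2 .
  \]
  Fix $i$. By (G1) and (G3), each point of $S$ is within $(2\gamma+3)\delta$ of
  a core ball of some $D_j$ with $j\ne i$. That ball does not meet $U_i$. The
  Poincar\'e inequality on balls of radius comparable to $\delta$, followed by
  Lemma~\ref{lem:pot}(a), gives
  \begin{equation}
    \label{eq:fried}
    \delta^{-1}\norm{w}_S+\norm{w}_\pi\lesssim\norm{\nabla w}
  \end{equation}
  for all continuous $w\in H^1(\R^d)$ that vanish outside $U_i\cap\Omega$. This
  proves \eqref{eq:H1}. Taking $w=\phi_iv$ and using \eqref{eq:cacc}, we get
  \[
    \delta^{-2}\norm{v}_S^2\lesssim\sum_i\norm{\phi_iv}_a^2\le\tn{v}^2,
  \]
  which gives the second inequality in \eqref{eq:H2}.

  \textbf{Step (ii).} Subtracting a constant from $\chi_i$ on a cell $K$ and
  using inverse inequalities, we have for $v\in V$
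  \begin{equation}
    \label{eq:interp}
    \norm{\nabla X_iv}_K\lesssim\norm{\nabla v}_K+\norm{\kappa v}_K,\qquad
    \norm{\chi_iv-X_iv}_{L^\infty(K)}\lesssim h_K^{1-d/2}\norm{\kappa v}_K .
  \end{equation}
  Only cells in $D_i^{2\delta}$ contribute, and $\kappa$ vanishes on cells that
  do not meet $\overline O$. By \eqref{eq:Lambda},
  $\norm{\kappa v}_{D_i^{2\delta}}\lesssim\Lambda\norm{v}_i$. This proves the
  first inequality in \eqref{eq:H2}. Lemma~\ref{lem:pot}(b) gives
  $\pi(K)\lesssim h_K^{d-2}(h/\delta)^\alpha$, and so
  \[
    \norm{\chi_iv-X_iv}_\pi\lesssim\Lambda(h/\delta)^{\alpha/2}\norm{v}_i .
  \]
  This proves \eqref{eq:H5}.

  \textbf{Step (iii).} Let $g\in V$ vanish on $\cC_i$. All nodes in a core ball
  of $D_i$ belong to $\cC_i$. Since $h\le\delta/(8\gamma)$, the function $g$
  vanishes on the concentric ball of half the radius. Let $B$ be a ball of
  radius $\delta$ centred in $D_i^{2\delta}$. By (G3), its centre is joined to
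  the centre of a core ball by a curve in $D_i^{2\delta}$ of length at most
  $(\gamma+2)\delta$. Chaining Poincar\'e inequalities bounds $\norm{g}_{1,B}$
  by the norm of $\nabla g$ on the $\delta$-neighbourhood of this curve. We sum
  over a cover of $D_i^{2\delta}\cap\overline\Omega$, and use
  \eqref{eq:interp}, \eqref{eq:Lambda}, and Lemma~\ref{lem:pot}(a),(c):
  \[
    \norm{X_ig}_a^2+\int g^2\chi_i\dd\pi
    \lesssim\Lambda^2\norm{\nabla g}_{D_i^{3\delta}}^2
    \lesssim\Lambda^2\int\phi_i|\nabla g|^2 .
  \]
  This is \eqref{eq:H3}.

  \textbf{Step (iv).} For \eqref{eq:H4} we first approximate $\phi:=\phi_i$ by a
  smooth function. Let $\rho:=\delta(h/\delta)^{1/3}$, so that
  $h\le\rho\le\delta/4$, and let $\phi^\rho$ be the mollification of $\phi$ at
  radius $\rho$. By Lemma~\ref{lem:pot}(b), a number $t:=C(\rho/\delta)^\alpha$
  bounds the oscillation of $\phi$ on closed balls of radius $\rho$ centred in
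  $\overline\Omega$. Choose a smooth function $\Theta$ on $[0,\infty)$ with
  $0\le\Theta(s)\le s$ and
  \[
    \Theta(s)=0\ \ (s\le t),\qquad\Theta(s)=s\ \ (s\ge2t),\qquad
    |\Theta'|+t|\Theta''|\lesssim1 .
  \]
  Define $\tilde\phi:=\Theta(\phi^\rho)$ and $\Phi_iv:=I_h(\tilde\phi v)$. A
  node outside $\cN_i$ is within distance $h$ of a zero of $\phi$, so
  $\tilde\phi$ vanishes at that node. Hence $\Phi_i$ is diagonal and maps into
  $V_i$.

  Let $v\in V$ and $F\in\{\phi,\phi^\rho\}$. Both $\nabla\phi$ and $\Delta\phi$
  are carried by $\overline O\cap\overline U_i$. We apply
  Lemma~\ref{lem:pot}(a) to $v$ and to its translates by at most $\rho$, and
  average. This gives
  \[
    \int v^2\dd|\Delta F|+\norm{v\nabla F}^2\lesssim\norm{v}_i^2 .
  \]
  Integration by parts then shows that, for continuous $e\in H^1$,
  \begin{equation}
    \label{eq:mult}
    \Big|\int v^2\nabla F\cdot\nabla e\Big|
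    =\Big|\int ev^2\dd(\Delta F)+2\int ev\nabla v\cdot\nabla F\Big|
    \lesssim\norm{e}_{L^\infty(\Omega)}\norm{v}_i^2 .
  \end{equation}
  Taking $e=\phi-\phi^\rho$ with both choices of $F$ gives
  $\norm{v\nabla(\phi-\phi^\rho)}^2\lesssim t\norm{v}_i^2$. Taking
  $F=\phi^\rho$ and $e=\min(\phi^\rho,2t)$ gives
  \[
    \norm{v\nabla(\phi^\rho-\tilde\phi)}^2
    \lesssim\int_{\{\phi^\rho<2t\}}v^2|\nabla\phi^\rho|^2\lesssim t\norm{v}_i^2 .
  \]
  The function $\phi-\tilde\phi$ is bounded by $3t$ on $\Omega$ and vanishes
  outside $U_i^\delta$. Therefore
  \begin{equation}
    \label{eq:smooth}
    \norm{(\phi-\tilde\phi)v}_a\lesssim t^{1/2}\norm{v}_i .
  \end{equation}

  \textbf{Step (v).} We use superapproximation \cite{NitscheSchatz} in the form
  \[
    \norm{\nabla(\tilde\phi v-I_h(\tilde\phi v))}_K\lesssim
    h_K\big(\norm{\nabla\tilde\phi}_{L^\infty(K)}\norm{\nabla v}_K
    +\norm{\nabla^2\tilde\phi}_{L^\infty(K)}\norm{v}_K\big).
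  \]
  To see this, expand $\tilde\phi$ to first order on $K$ and subtract the mean
  from $v$. The interpolant reproduces constant multiples of $v$ and affine
  functions, and the remaining terms are bounded by inverse inequalities.

  Here $|\nabla\tilde\phi|\lesssim\rho^{-1}$ and
  $|\nabla^2\tilde\phi|\lesssim\rho^{-2}$, and both vanish outside
  $O^\delta\cap U_i^\delta$. Since
  $h/\rho+h\delta/\rho^2\lesssim(h/\delta)^{1/3}$, summing over cells and
  adding \eqref{eq:smooth} gives
  \[
    \norm{\phi_iv-\Phi_iv}_a\lesssim(h/\delta)^{\alpha/6}\norm{v}_i .
  \]
  The function $\phi_iv-\Phi_iv$ vanishes outside $U_i\cap\Omega$, so the first
  inequality in \eqref{eq:H4} follows. These functions sum to
  $v-\sum_i\Phi_iv$. The second inequality in \eqref{eq:H4} therefore follows
  from \eqref{eq:fried}, finite overlap, and
  $\sum_i\norm{v}_i^2\lesssim\tn{v}^2$.
\end{proof}

\end{document}
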